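# When Is the Link Firm? Inequality and Segregation in a Sorting Model with General Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterises when rising wage inequality must come with rising segregation of workers between firms. I study competitive sorting models in which firms differ in productivity, choose their size and fill a hierarchy of tasks. Skills have any bounded distribution, tasks have any distribution with finite variance, and the technology is supermodular and convex in job quality. The equilibrium exists and is unique. If the density of productivity is log-convex, as it is for the logarithm of a Pareto variable, then every change that favours better workers, jobs or firms widens every pay gap between skills and raises the between-firm share of every such gap. Log-convexity is also necessary. Without it, and in particular under normality, some such change raises the variance of wages and lowers its between-firm share. In a constant-elasticity version of the model the same changes, as well as opening to trade, raise segregation and lower the Lorenz curve of wages.

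## 1 Introduction

In many rich countries, much of the growth in wage inequality since the 1980s has taken place between firms. Pay gaps between workers have widened, high-wage workers have become more likely to work for high-wage firms, and they have become more likely to work with each other (Card, Heining and Kline, 2013; Song et al., 2019).

It is not obvious why these changes should arrive together. Gola and Zhao (2024) propose that they have a common cause. In their model, a shock that expands productive firms improves the supply of jobs, and this raises both the return to skill and the strength of sorting. They call the resulting co-movement a firm link. However, skills, tasks and productivity are all normal in their model. As they point out, a single number then measures both how good jobs are and how dispersed they are. The return to skill depends on the first property and sorting on the second, so it is unclear whether the link comes from the economics or from the functional forms.

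In this paper, I answer that question without parametric assumptions on the distributions or on the output of a match. I keep their structure of hierarchical firms with endogenous size, and consider two ways of closing the model. In the *additive* economy, utility is quasi-linear and firms pay compensating differentials. In the *multiplicative* economy, tasks enter a Cobb–Douglas aggregate and revenue has constant elasticity.

The answer depends on the shape of the productivity distribution. Call a change *top-biased* if it favours better workers, better jobs or better firms. Examples are skill-biased technological change, a thicker upper tail of productivity and a lower span-of-control cost. Suppose that the density of productivity is log-convex. Then in the additive economy every top-biased change has three effects.

1. Every gap in welfare between two ranks of workers widens.
2. The between-firm share of every such gap rises.
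3. The variances of worker effects and firm effects, their covariance, and the variance of firm-average worker effects all rise.

In the multiplicative economy, segregation rises and the Lorenz curve of wages falls everywhere (Propositions 2 to 4). Conversely, if the density is not log-convex, there is an additive economy in which a top-biased change raises the variance of wages and lowers its between-firm share (Proposition 5).

The mechanism is a feedback loop. Every firm has both simple and complex tasks, so the job ladders of different firms overlap. If employment is spread over a wider range of productivities, the ladders overlap less and the best firms obtain more of the best workers. This raises the return to productivity at the top, and the best firms grow. With a log-convex density, their growth spreads employment further. Formally, I show that surplus is supermodular in the *spacings* between the quantiles of size-weighted productivity.

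The results sign the between-firm share gap by gap. The aggregate share also depends on which gaps widen most, and I show that it cannot be signed for all top-biased changes. For firm-side changes, however, an exact aggregate link holds in Gola and Zhao's own economy, for a suitable index of inequality and without normality of skill or productivity (Proposition 6).

Section 2 reviews related work. Section 3 sets up the model and Section 4 solves it. Section 5 contains the comparative statics, and Section 6 concludes. The proofs are in Appendix A.

## 2 Related Literature

**Sorting with Large Firms.** The closest paper is Gola and Zhao (2024), who combine the hierarchical firms of Costrell and Loury (2004) with the size choice of Eeckhout and Kircher (2018). I take from them the additive job index and the idea that firm size connects inequality to sorting. Sampson (2014) and Gola and Tang (2026) have endogenous size but one worker type per firm, so segregation is always complete. My multiplicative economy places the task assignment of Costinot and Vogel (2010) inside heterogeneous firms. In this respect it resembles the richer, quantitative model of Haanwinckel (2025).

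**Segregation and Comparative Statics.** Kremer and Maskin (1996), Boerma, Tsyvinski and Zimin (2021) and Freund (2022) study inequality within and between teams of fixed size. Anderson and Smith (2024) show that stronger complementarity need not increase sorting even in pairwise matching, and give conditions under which it does. Kolotilin and Wolitzky (2026) obtain comparative statics of segregation for general distributions. Their firms have a fixed size and, in those results, value only the mean skill of the workforce. I am not aware of an earlier nonparametric result that signs both inequality and segregation when hierarchical firms choose their size.

**Methods.** The lattice argument is that of Topkis (1978), applied to the dispersive order; see Müller and Scarsini (2006) on lattices of distributions. Lemma 1 combines transport duality with Jensen's inequality, as in entropy-transport problems (Liero, Mielke and Savaré, 2018). Lemma 2 is a known single-crossing argument (Yanagimoto and Okamoto, 1969; Lehmann, 1988). The new step is Lemma 3, together with its use in the planner's problem.

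## 3 Model

Throughout, words such as "increasing" and "rises" are meant weakly unless I say otherwise.

**Workers.** A unit mass of workers have skills $x\in\mathcal X=[\underline x,\bar x]$ with distribution $G$. Atoms are allowed.

**Firms.** Productivity $\theta$ has a density $p$ that is positive on $(\theta_0,\infty)$ and zero elsewhere, with $\theta_0\ge-\infty$. Each firm consists of tasks $t$, whose distribution $K$ has finite variance. Task $t$ in firm $\theta$ is a *job* of quality $h=\theta+t$. Jobs fill the interval $\mathcal J=(\theta_0+\inf\operatorname{supp}K,\infty)$. The technology is a function $s:\mathcal X\times\mathcal J\to\mathbb R$. The span-of-control parameter is $c>0$, and $\alpha=1/c$.

**Assumption 1.** The function $s$ is continuous and increasing in $x$. Its derivative $s_h$ is continuous, bounded and strictly increasing in $x$.

Skill has a competitive price $v(x)$. The values of a job and of a firm's hierarchy are
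$$\pi(h)=\sup_x\{s(x,h)-v(x)\},\qquad b(\theta)=\int\pi(\theta+t)\,dK(t).$$

**The Additive Economy.** A firm chooses its size $L$, an assignment $x(t)$ and a pace of work $a\ge0$. Tasks are filled in the proportions $K$. A worker's utility is the wage minus $a$, and $v(x)$ is the market utility of skill $x$. Profit is
$$L\Big[\int\{s(x(t),\theta+t)-v(x(t))\}\,dK(t)+2\sqrt{\gamma\theta a}-a\Big]-cL(\ln L-1).$$
Here $\gamma\ge0$ is the return to a faster pace, with $\gamma=0$ unless $\theta_0\ge0$. The firm sets $a=\gamma\theta$ and $L=e^{\alpha(b(\theta)+\gamma\theta)}$. The wage $v(x)+\gamma\theta$ is therefore the sum of a worker effect, which equals welfare, and a firm effect, which is a compensating differential.

**The Multiplicative Economy.** Now $v(x)$ is the log wage and $\gamma=0$. A firm that employs $l(t)\,dK(t)$ workers of skill $x(t)$ in task $t$ has revenue $Q^{1/(1+c)}$, where
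$$\ln Q=\int\{s(x(t),\theta+t)+\ln l(t)\}\,dK(t).$$
The firm divides its wage bill $B$ across tasks in the proportions $K$, so $Q=Be^{b(\theta)}$. Its optimal $B$ is proportional to $e^{\alpha b(\theta)}$.

**The Competitive Equilibrium.** The two economies can be treated together. Give a worker the weight $e^{\beta v(x)}$, where $\beta=0$ in the additive economy and $\beta=1$ in the multiplicative one. Thus workers are counted by heads in the first and by earnings in the second. Let $(\Theta,T,X)$ be the firm, task and skill of a worker drawn with these weights, and let $H=\Theta+T$.

**Definition 1 (Equilibrium).** An equilibrium is a law of $(\Theta,T,X)$ and a Borel function $v:\mathcal X\to(-\infty,\infty]$, finite $G$-a.e. and with $\pi$ and $\int e^{\beta v}dG$ finite, such that:

(a) firms hire optimally: $s(X,H)-v(X)=\pi(H)$ almost surely;

(b) firms choose their size optimally: $\Theta$ is independent of $T\sim K$ and has density
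$$m(\theta)\propto p(\theta)e^{\alpha(b(\theta)+\gamma\theta)};\tag{1}$$

(c) markets clear: the law of $X$ is proportional to $e^{\beta v}dG$.

These conditions are unaffected by adding a constant to $v$. Exactly one constant equates total demand with total supply, and it plays no role below. The next assumption keeps demand and variances finite.

**Assumption 2.** Let $b_x(\theta)=\int s(x,\theta+t)\,dK(t)$. For $x=\underline x$ and $x=\bar x$,
$$\int(1+\theta^2)\,p(\theta)\,e^{\alpha(b_x(\theta)+\gamma\theta)}d\theta<\infty .$$

Both assumptions are maintained for all additive and multiplicative economies below.

### 3.1 Discussion

The model does not nest that of Gola and Zhao. Their utility is imperfectly transferable, and their span-of-control cost is a power of employment. The two are nevertheless close. With $s=xh$, $\gamma=0$ and their normal distributions, their guess-and-verify argument also solves the additive economy. It gives $v(x)=\sigma x^2/(2\sigma_x)$ up to a constant, where $\sigma$ and $\sigma_x$ are the standard deviations of jobs and skills. This is their expression for log utility.

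My *leading example* has $s=xh$, positive skills and tasks, and $p(\theta)=\lambda e^{-\lambda\theta}$ on $(0,\infty)$. Then $e^\theta$ is Pareto, and Assumption 2 reads $\alpha(\bar x+\gamma)<\lambda$.

## 4 Solving the Model

Let $M$ and $F$ be the distribution functions of $\Theta$ and $H$, and let $\theta(\cdot)$ and $h(\cdot)$ be their quantile functions. The ranks $V=M(\Theta)$ and $U=F(H)$ are uniform.

**Assignment and Pay.** Since $s$ has strictly increasing differences, condition (a) gives $X=x(U)$ for an increasing function $x(\cdot)$. The function $\pi$ is Lipschitz and $H$ has a positive density on $\mathcal J$. As in Sattinger (1979), the envelope theorem then gives, up to a constant,
$$\pi(y)=\int_{y_0}^y s_h(x(F(y')),y')\,dy',\qquad W(u)\equiv s(x(u),h(u))-\pi(h(u)),\tag{2}$$
where $y_0\in\mathcal J$ is fixed and $W(U)=v(X)$ almost surely.

Conversely, suppose that $\pi$ and $W$ are defined by (2) from any increasing $x(\cdot)$ and any continuous $F$. The derivative of $s(x(u),y)-\pi(y)$ in $y$ is nonnegative below $h(u)$ and nonpositive above it. Hence
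$$s(x(u),y)-\pi(y)\le W(u),\quad\text{with equality at }y=h(u).\tag{3}$$
In particular, $W$ is increasing and bounded below. Also, $|W|$ is at most a constant times $1+|h|$.

**Allocations.** A worker of weighted rank $u$ has rank
$$z(u)=\frac{\int_0^ue^{-\beta W}}{\int_0^1e^{-\beta W}}\tag{4}$$
in the population, and (c) says that $x(u)=G^{-1}(z(u))$ a.e. I use this version of $x(\cdot)$. In the additive economy $z(u)=u$. In the multiplicative economy $z$ is the inverse of the Lorenz curve of wages. I call the pair of functions $(\theta,z)$ the *allocation*, and write
$$S(z,h)=s(G^{-1}(z),h).$$

**Proposition 1.** *In either economy an equilibrium exists. The allocation is unique, and $v$ is unique $G$-a.e. up to a constant.*

## 5 Jobs, Segregation and Inequality

Call an economy *regular* if $p$ is log-convex on $(\theta_0,\infty)$ and $s$ is convex in $h$. Exponential densities, their mixtures, and gamma densities with shape at most one are all log-convex. I compare a regular economy with a second economy of the same kind, marked by hats, that has the same task distribution. The second economy need not be regular.

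**Definition 2 (Top-Biased Change).** A change is top-biased if:

(a) $\hat\theta_0\ge\theta_0$ and $\hat p/p$ is increasing;

(b) $\hat S-S$ is increasing in $z$ and in $h$;

(c) $\hat\gamma\ge\gamma$;

(d) $\hat c\le c$, and $\hat s$ is increasing in $h$ if $\hat c<c$.

The four parts correspond to the four primitives studied by Gola and Zhao: productivity, skill, amenities and span of control. They may change together and by any amount. In the leading example, (b) holds if all skills are multiplied by a factor above one.

### 5.1 Supply of Quality Jobs

Consider first the leading example, in which $b'(\theta)=E[X\mid\Theta=\theta]$. Differentiating (1) and integrating from $\theta(q)$ upwards gives
$$\frac1{\theta'(q)}=(\lambda-\alpha\gamma)(1-q)-\alpha E[X\mathbf 1_{V>q}].\tag{5}$$
The spacing $\theta'(q)$ is larger when more skill is employed by firms above rank $q$. In turn, wider spacings anywhere move skill towards the higher-ranked firms, because firm differences then count for more against task differences. The spacings are therefore complements. The next result shows that this holds well beyond the example.

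**Proposition 2.** *After a top-biased change to a regular economy, $\hat\theta(q)-\theta(q)$ is nonnegative and increasing in $q$. Moreover, $\hat h(u)\ge h(u)$ and $\hat z(u)\ge z(u)$ for all $u$.*

Jobs thus become better, and the firms that supply them become more dispersed. In the leading example the effect is strict: by (5), a lower $c$ or $\lambda$, a higher $\gamma$, or a scaling up of skills strictly raises $\theta'(q)$ at every $q$.

### 5.2 Sorting and Segregation

Let $k_u(V)=\Pr(U\le u\mid V)$ be the weighted fraction of a firm's workers whose rank is at most $u$. For an increasing, square-integrable pay schedule $\varphi$, Hoeffding's covariance formula gives
$$\begin{aligned}\operatorname{Var}\varphi(U)&=\iint(\min\{u,u'\}-uu')\,d\varphi(u)\,d\varphi(u'),\\ \operatorname{Var}E[\varphi(U)\mid V]&=\iint\rho(u,u')(\min\{u,u'\}-uu')\,d\varphi(u)\,d\varphi(u'),\end{aligned}\tag{6}$$
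where
$$\rho(u,u')=\frac{\operatorname{Cov}(k_u(V),k_{u'}(V))}{\min\{u,u'\}-uu'}\in[0,1].$$
Overall inequality is thus a sum of contributions from pairs of pay gaps, and $\rho$ is the between-firm share of each contribution. In particular, $\rho(u,u)$ is the between-firm share of the gap at rank $u$. It is a segregation profile in the spirit of Reardon and Bischoff (2011).

**Proposition 3.** *After a top-biased change to a regular economy:*

*(i) sorting rises: $\Pr(U\le u,V\le q)$ rises for all $u$ and $q$;*

*(ii) segregation rises: $\rho(u,u')$ rises for all $u$ and $u'$;*

*(iii) for every increasing, integrable $\varphi$, the firm averages $E[\varphi(U)\mid V]$ undergo a mean-preserving spread.*

The distribution of $\varphi(U)$ does not change. Part (iii) therefore says that the between-firm share rises for every fixed pay schedule, and for every index of inequality that respects mean-preserving spreads.

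### 5.3 Welfare and Wage Inequality

Better jobs raise the return to skill, as in Terviö (2008). Combined with stronger sorting, this signs each of the standard components of inequality listed below.

**Proposition 4.** *Consider a top-biased change to a regular economy.*

*(i) In the additive economy, every welfare gap widens: $\hat W-W$ is increasing.*

*(ii) In the additive economy, the variance of worker effects, the variance of firm effects, their covariance and the variance of firm-average worker effects all rise. So do the overall and between-firm variances of wages.*

*(iii) In the multiplicative economy, the Lorenz curve of wages falls everywhere. If $K$ has a log-concave density, so does the Lorenz curve obtained by giving each worker the mean wage of their firm.*

The multiplicative economy also describes monopolistic competition with demand elasticity $1+\alpha$. Suppose that it opens to trade with an identical partner, as in Melitz (2003), but with no entry or exit and with the fixed cost of exporting paid in goods. If $s$ is strictly increasing in $h$, the firms above some cutoff export, and their wage bills are multiplied by a common factor above one. Whatever the cutoff, the open economy is then in the equilibrium of a closed economy with $\hat p/p$ increasing. Propositions 2 to 4 therefore apply to trade as well.

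### 5.4 Necessity of Log-Convexity

If the upper tail of productivity is thin, an expansion of good firms can crowd workers into firms that resemble each other. Jobs then improve while sorting weakens. This can happen for every density that is not log-convex.

**Proposition 5.** *Let $p$ be continuous on $(\theta_0,\infty)$, with $\int(\theta^2+e^{\delta\theta})p(\theta)\,d\theta<\infty$ for some $\delta>0$. Suppose that $p$ is not log-convex. Then there is an additive economy with density $p$, two skill levels, uniform tasks, $\gamma=0$ and $s$ convex in $h$, in which a top-biased change of technology strictly raises the variance of wages and strictly lowers its between-firm share.*

*If the hazard rate of $p$ is not decreasing, as for a normal density, $s$ can also be taken increasing in $h$.*

With two skill levels, the between-firm share equals $\rho(u,u)$ at the rank $u$ that separates them. Hence, among these densities, **inequality and segregation rise together after every top-biased change, in every additive economy with a convex technology, if and only if $p$ is log-convex.**

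### 5.5 The Aggregate Share

By (6), the aggregate between-firm share of $\operatorname{Var}W(U)$ is a weighted average of $\rho$. After a top-biased change to a regular economy, it rises whenever $\hat W$ is a positive affine transformation of $W$. This is automatic in an additive economy with two skill levels. The pay schedule also keeps its shape in this sense in the normal model.

In general the weights move as well. Take an additive economy with $c=1$, $\gamma=0$, exponential $p$, and three skill levels separated at ranks $u_1<u_2$. Let tasks be uniform on $[0,\varepsilon]$, and let $s=g(x)+\varepsilon x\ln(1+e^h)$ with $g$ increasing. The calculation in Appendix A.5 gives $1-\rho(u,u)\sim\varepsilon\lambda/(6u)$ as $\varepsilon\to0$. So the lower gap has the smaller between-firm share when $\varepsilon$ is small.

The function $g$ does not affect the allocation. Choose it so that the upper gap dominates, and then add a much larger lower gap. This change is top-biased, yet the aggregate share falls from nearly $\rho(u_2,u_2)$ to nearly $\rho(u_1,u_1)$. Proposition 3 therefore has no unconditional aggregate version.

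An aggregate link does hold for firm-side changes under Gola and Zhao's preferences. For an integrable random variable $Z$ with quantile function $Q_Z$, let
$$D(Z)=\int_0^1Q_Z(u)\,\Phi^{-1}(u)\,du,$$
where $\Phi$ is the standard normal distribution function. This index equals the standard deviation when $Z$ is normal. As with the variance, define between-firm inequality as overall inequality less the employment-weighted average of within-firm inequality.

**Proposition 6.** *Take the preferences, production function and standard normal tasks of Gola and Zhao (2024). Allow any distribution of productivity, any costs of size and amenities, and any bounded, nonnegative skill $X$ with $EX>0$. In every full-employment equilibrium with positive amenities and integrable log wages, the between-firm share of $D(\ln w)$ equals*
$$1-\frac{EX}{D(\ln w)}.$$
*Hence a change that leaves skills unaltered raises this share if and only if it raises overall inequality.*

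## 6 Concluding Remarks

The co-movement of inequality and segregation does not require parametric distributions of skills or tasks. In the economies studied here, it arises because the spacings of the productivity distribution are complements. Log-convexity of that distribution is the exact condition under which the link holds throughout the additive class.

The argument uses efficiency of the equilibrium and the exponential size rule (1). I do not know how far Propositions 2 to 4 extend to other span-of-control costs, or to the imperfectly transferable utility of Gola and Zhao.

## A Omitted Proofs and Derivations

### A.1 Three Lemmas

Call a pair $(\theta,z)$ *admissible* if both of the following hold.

- The function $\theta:(0,1)\to(\theta_0,\infty)$ is integrable and locally absolutely continuous, with $\theta'>0$ a.e.
- The function $z$ is an absolutely continuous increasing bijection of $[0,1]$ with $\ln z'$ integrable, and $z(u)=u$ if $\beta=0$.

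Let $V$ be uniform and independent of $T\sim K$. Write $h_\theta$ for the quantile function of $\theta(V)+T$ and $U_\theta$ for the rank of this variable. Define
$$Y(\theta,z)=\int_0^1S(z(u),h_\theta(u))\,du .$$

Equilibrium allocations are admissible. Indeed, the increments of $b$ lie between those of $b_{\underline x}$ and $b_{\bar x}$, so $E\Theta^2<\infty$ by Assumption 2. Hence $W$ and $\ln z'$ are square-integrable. Since $m>0$ on $(\theta_0,\infty)$, the quantile function $\theta$ is locally absolutely continuous, with $\theta'm(\theta)=1$ a.e.

**Lemma 1.** *Suppose that the density in an equilibrium can be written as $m\propto\omega\,e^{(b+\gamma_0\theta)/c_0}$, for a positive function $\omega$ and constants $c_0>0$ and $\gamma_0$. Then the equilibrium allocation is the unique admissible maximiser of*
$$\Psi(\theta,z)=Y(\theta,z)+\gamma_0\int_0^1\theta+c_0\int_0^1\ln\big(\theta'\omega(\theta)\big)+\int_0^1\ln z',$$
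*and the maximum is finite.*

*Proof.* We have $\int b(\theta(q))\,dq=\int\pi(h_\theta(u))\,du$. So, up to a constant,
$$\Psi=c_0\int_0^1\ln\big(\theta'm(\theta)\big)+\int_0^1\big[S(z,h_\theta)-\pi(h_\theta)+\ln z'\big].$$
Since $\int\theta'm(\theta)\le1$, the first integral lies in $[-\infty,0]$ by Jensen's inequality. It is zero exactly when $\theta'm(\theta)=1$ a.e., that is, when $M(\theta(q))=q$ for all $q$.

Put $\tilde v=v\circ G^{-1}$. Then $S(z,h_\theta)-\pi(h_\theta)\le\tilde v(z)$, with equality a.e. at the equilibrium allocation. If $\beta=0$, the second integral is at most $\int\tilde v$. The equilibrium attains this bound, which is therefore finite. If $\beta=1$, Jensen's inequality bounds the second integral by
$$\ln\int_0^1e^{\tilde v(z)}z'\,du=\ln\int e^v\,dG .$$
The equilibrium attains this bound by (4). Equality requires $e^{\tilde v(z)}z'$ to be constant, which forces $z$ to be the inverse of the equilibrium Lorenz curve. ∎

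**Lemma 2.** *Let $\theta$ and $\tilde\theta$ be admissible, with $\tilde\theta-\theta$ increasing. Then for all $u$ and $q$,*
$$\Pr(U_{\tilde\theta}\le u,V\le q)\ge\Pr(U_\theta\le u,V\le q).$$
*Consequently $E[\varphi(U_{\tilde\theta})\chi(V)]\ge E[\varphi(U_\theta)\chi(V)]$ whenever $\varphi$ and $\chi$ are monotone in the same direction, one is bounded and the other is integrable.*

*Proof.* Conditional on $V=q$, the probabilities of $U_{\tilde\theta}\le u$ and $U_\theta\le u$ differ by
$$d(q)=K\big(h_{\tilde\theta}(u)-\tilde\theta(q)\big)-K\big(h_\theta(u)-\theta(q)\big).$$
The first argument of $K$ minus the second is decreasing in $q$. So $d\ge0$ up to some point and $d\le0$ after it. Since $\int_0^1d=u-u=0$, it follows that $\int_0^qd\ge0$ for all $q$. The second claim follows from Hoeffding's formula,
$$\operatorname{Cov}(\varphi(U),\chi(V))=\iint\big[\Pr(U\le u,V\le q)-uq\big]\,d\varphi(u)\,d\chi(q).\tag{7}$$
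∎

**Lemma 3.** *Let $s$ be convex in $h$. Let $(\theta,z)$ and $(\tilde\theta,\tilde z)$ be admissible, with $\tilde z\ge z$ and $\tilde\theta-\theta$ nonnegative and increasing. If $\xi$ is nonnegative, increasing, integrable and locally absolutely continuous, then*
$$Y(\tilde\theta+\xi,\tilde z)-Y(\tilde\theta,\tilde z)\ge Y(\theta+\xi,z)-Y(\theta,z).$$

*Proof.* For $\varepsilon\in[0,1]$, put $y(\varepsilon)=Y(\theta+\varepsilon\xi,z)$, $U_\varepsilon=U_{\theta+\varepsilon\xi}$ and $h_\varepsilon=h_{\theta+\varepsilon\xi}$. Define $\tilde y$, $\tilde U_\varepsilon$ and $\tilde h_\varepsilon$ in the same way.

By (3), positive assortative matching maximises output. Thus $y(\varepsilon)$ is the maximum, over uniform random variables $U'$, of
$$E\,S\big(z(U'),\theta(V)+\varepsilon\xi(V)+T\big),$$
and $U'=U_\varepsilon$ attains it. Because $s_h$ is bounded and $\xi$ is integrable, these expectations are differentiable and uniformly Lipschitz in $\varepsilon$. Hence $y$ is Lipschitz. By the envelope theorem (Milgrom and Segal, 2002), for a.e. $\varepsilon$,
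$$y'(\varepsilon)=E[\varphi_\varepsilon(U_\varepsilon)\xi(V)],\qquad\varphi_\varepsilon(u)=S_h(z(u),h_\varepsilon(u)).$$
The same formula holds with tildes.

Since $S_h$ is increasing in both arguments, $\varphi_\varepsilon$ is increasing. Since $\tilde z\ge z$ and $\tilde h_\varepsilon\ge h_\varepsilon$, we also have $\tilde\varphi_\varepsilon\ge\varphi_\varepsilon$. Using first Lemma 2 and then $\xi\ge0$,
$$y'(\varepsilon)\le E[\varphi_\varepsilon(\tilde U_\varepsilon)\xi(V)]\le E[\tilde\varphi_\varepsilon(\tilde U_\varepsilon)\xi(V)]=\tilde y'(\varepsilon).$$
Integrating over $\varepsilon$ gives the result. ∎

### A.2 Proof of Proposition 1

*Uniqueness.* Apply Lemma 1 with $(\omega,c_0,\gamma_0)=(p,c,\gamma)$. Then $\Psi$ depends only on primitives, so all equilibria have the same allocation. Equation (2) determines $v(X)$ up to a constant, and the law of $X$ has the same null sets as $G$.

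*Existence.* Fix $\theta_*>\theta_0$. Let $\mathcal C$ be the set of pairs $(b,x)$ such that:

- $b(\theta_*)=0$, and both $b-b_{\underline x}$ and $b_{\bar x}-b$ are increasing on $(\theta_0,\infty)$;
- $x:(0,1)\to\mathcal X$ is increasing.

Use locally uniform convergence for $b$ and $L^1$ convergence for $x$. The set $\mathcal C$ is nonempty and convex, and it is compact by the theorems of Arzelà–Ascoli and Helly.

Given $(b,x)$, define $m$ by (1) and let $F$ be the distribution function of $\Theta+T$. It is continuous and strictly increasing on $\mathcal J$. Define $\pi$, $W$ and $z$ by (2) and (4). Map $(b,x)$ to
$$\Big(\theta\mapsto\int[\pi(\theta+t)-\pi(\theta_*+t)]\,dK(t),\ \ G^{-1}\circ z\Big)\in\mathcal C .$$

To check continuity, let $(b_n,x_n)\to(b,x)$. Assumption 2 and dominated convergence give $m_n\to m$ in $L^1$. Hence $F_n\to F$ uniformly and $h_n\to h$ pointwise. Next, $x_n(F_n(y))\to x(F(y))$ outside a countable set, so $\pi_n\to\pi$ locally uniformly. The $\pi_n$ are uniformly Lipschitz and $K$ has a finite mean, so the first component of the image converges.

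Further, $W_n\to W$ a.e., and $W_n\ge s(\underline x,y_0)$ by (3). Thus $z_n\to z$ uniformly. As $z$ is strictly increasing, $G^{-1}\circ z_n\to G^{-1}\circ z$ a.e., and so in $L^1$.

The Schauder–Tychonoff theorem now gives a fixed point. At that point, set $X=x(F(H))$ and $v(x')=\sup_{y\in\mathcal J}\{s(x',y)-\pi(y)\}$. By (3), $v(x(u))=W(u)$ and $\sup_{x'}\{s(x',y)-v(x')\}=\pi(y)$. This gives (a) and (b). Under the measure $dz$, the variable $x(u)=G^{-1}(z(u))$ has law $G$. So $v$ is finite $G$-a.e. Finally, $du\propto e^{\beta v(x(u))}dz$ by (4), which gives (c). ∎

### A.3 Proof of Proposition 2

Let $(\theta,z)$ and $(\hat\theta,\hat z)$ be the two equilibrium allocations. The first uniquely maximises $\Psi$ with $(\omega,c_0,\gamma_0)=(p,c,\gamma)$. For the second, write
$$\hat m\propto p\,r\,e^{\alpha(\hat b+\gamma\theta)},\qquad r=\frac{\hat p}{p}\exp\big\{(\hat\alpha-\alpha)\hat b+(\hat\alpha\hat\gamma-\alpha\gamma)\theta\big\}.$$
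If $\hat\alpha>\alpha$, then $\hat s$ is increasing in $h$, and so $\hat b$ is increasing. Hence $r$ is increasing by Definition 2. By Lemma 1, $(\hat\theta,\hat z)$ uniquely maximises the functional $\hat\Psi$ built from $\hat S$ and $(pr,c,\gamma)$.

An integrable log-convex density on $(\theta_0,\infty)$ is decreasing, so $\theta_0$ is finite. Thus $\theta(0+)=\theta_0$ and $\hat\theta(0+)=\hat\theta_0$ are finite. Define
$$\xi(q)=\int_0^q(\theta'-\hat\theta')^+,\qquad\theta^\vee=\hat\theta+\xi,\qquad\theta^\wedge=\theta-\xi,$$
and let $z^\vee=\max\{z,\hat z\}$ and $z^\wedge=\min\{z,\hat z\}$.

The derivatives of $\theta^\vee$ and $\theta^\wedge$ are $\max\{\theta',\hat\theta'\}$ and $\min\{\theta',\hat\theta'\}$, and $0\le\xi\le\theta-\theta_0$. Almost everywhere, the derivatives of $z^\vee$ and $z^\wedge$ are $z'$ and $\hat z'$ in some order. So $(\theta^\vee,z^\vee)$ is admissible in the new economy and $(\theta^\wedge,z^\wedge)$ in the old one. Moreover,
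$$\hat\theta(q)-\theta^\wedge(q)=\hat\theta_0-\theta_0+\int_0^q(\hat\theta'-\theta')^+$$
is nonnegative and increasing. I claim that
$$\hat\Psi(\theta^\vee,z^\vee)+\Psi(\theta^\wedge,z^\wedge)\ge\hat\Psi(\hat\theta,\hat z)+\Psi(\theta,z).\tag{8}$$

Consider first the terms other than output. The integrands $\gamma\theta$, $\ln\theta'$ and $\ln z'$ have the same pointwise sums on both sides. Since $r$ is increasing, $r(\theta^\vee)\ge r(\hat\theta)$. Since $\ln p$ is convex and $\hat\theta\ge\theta^\wedge$,
$$\ln p(\hat\theta+\xi)-\ln p(\hat\theta)\ge\ln p(\theta^\wedge+\xi)-\ln p(\theta^\wedge).$$
So these terms together satisfy (8) pointwise, and their sum on the right is integrable.

For output, we have
$$\begin{aligned}\hat Y(\theta^\vee,z^\vee)-\hat Y(\hat\theta,\hat z)&\ge Y(\theta^\vee,z^\vee)-Y(\hat\theta,\hat z)\\&=\big[Y(\hat\theta+\xi,z^\vee)-Y(\hat\theta,z^\vee)\big]+\big[Y(\hat\theta,z^\vee)-Y(\hat\theta,\hat z)\big]\\&\ge\big[Y(\theta^\wedge+\xi,z)-Y(\theta^\wedge,z)\big]+\big[Y(\theta^\wedge,z)-Y(\theta^\wedge,z^\wedge)\big]\\&=Y(\theta,z)-Y(\theta^\wedge,z^\wedge).\end{aligned}$$
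The first inequality holds because $\hat S-S$ is increasing in both arguments. In the second, the first brackets are compared by Lemma 3. Each of the second brackets is the integral of $S(z,h)-S(\hat z,h)$ over $\{z>\hat z\}$, with $h=h_{\hat\theta}$ and $h=h_{\theta^\wedge}$ respectively. Since $h_{\hat\theta}\ge h_{\theta^\wedge}$, increasing differences gives the comparison. This proves (8).

Each term on the left of (8) is at most the corresponding finite term on the right. Hence $\Psi(\theta^\wedge,z^\wedge)=\Psi(\theta,z)$, and uniqueness gives $\theta^\wedge=\theta$ and $z^\wedge=z$. So $\hat\theta-\theta$ is nonnegative and increasing, and $\hat z\ge z$. Finally, $\hat\theta\ge\theta$ implies $\hat h\ge h$. ∎

### A.4 Proofs of Propositions 3 and 4

Realise both equilibria with the same $(V,T)$, so that $U=U_\theta$ and $\hat U=U_{\hat\theta}$.

*Proposition 3.* Part (i) follows from Proposition 2 and Lemma 2.

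For (ii), note that $k_u(q)=K(h(u)-\theta(q))$ is decreasing in $q$. By Lemma 2,
$$E[k_uk_{u'}]=E[\mathbf 1_{U\le u}\,k_{u'}(V)]\le E[\mathbf 1_{\hat U\le u}\,k_{u'}(V)]=E[\hat k_uk_{u'}].$$
The same step applied to the other factor gives $E[\hat k_uk_{u'}]\le E[\hat k_u\hat k_{u'}]$. The means $u$ and $u'$ are unchanged.

For (iii), both $E[\varphi(U)\mid V=q]$ and $E[\varphi(\hat U)\mid V=q]$ are increasing in $q$, and they have the same integral. By Lemma 2, the second has the larger integral over every interval $(q,1)$. This is the quantile characterisation of a mean-preserving spread. ∎

*Proposition 4(i).* For $u_1<u_2$, Equation (2) gives
$$W(u_2)-W(u_1)=S(u_2,h(u_1))-S(u_1,h(u_1))+\int_{h(u_1)}^{h(u_2)}\big[S_h(u_2,y)-S_h(F(y),y)\big]dy .$$
Sum this over a partition $(u_i)$ of a compact subinterval of $(0,1)$, and let the mesh tend to zero. The sum of the integrals vanishes by bounded convergence, because $G^{-1}$ is continuous at $F(y)$ for all but countably many $y$. So the increment of $W$ over the interval is the limit of
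$$\sum_i\big[S(u_{i+1},h(u_i))-S(u_i,h(u_i))\big].$$
The same holds with hats. Each term rises when $h$ is replaced by $\hat h\ge h$. It rises again when $S$ is replaced by $\hat S$, because $\hat S-S$ is increasing in its first argument.

*(ii).* The measures $dW$ and $\gamma\,d\theta$ both rise. The kernels in (6) and (7) are nonnegative, since $k_u$ is decreasing, and they rise by Proposition 3. Hence $\operatorname{Var}W(U)$, $\operatorname{Var}(\gamma\Theta)$, $\operatorname{Cov}(W(U),\gamma\Theta)$ and $\operatorname{Var}E[W(U)\mid V]$ all rise. The overall and between-firm variances of $W(U)+\gamma\Theta$ are positive combinations of these terms.

*(iii).* The Lorenz curve is $z^{-1}$, so the first claim is the inequality $\hat z\ge z$.

For the second, take the version of $z'$ given by (4), which is bounded and decreasing. Head counts have density $z'(U)$ with respect to earnings weights. The mean wage of a firm is therefore proportional to $1/E[z'(U)\mid V]$, which increases in $V$. So the inverse of the between-firm Lorenz curve is $q\mapsto E[z'(U)\mathbf 1_{V\le q}]$. Now
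$$E[\hat z'(\hat U)\mathbf 1_{V\le q}]\ge E[\hat z'(U)\mathbf 1_{V\le q}]\ge E[z'(U)\mathbf 1_{V\le q}].$$
The first inequality is Lemma 2. For the second, a log-concave task density gives $(\Theta,H)$ the monotone likelihood ratio property, so $\Pr(V\le q\mid U=u)$ decreases in $u$. Integrate by parts, using that $\hat z-z$ is nonnegative and vanishes at $0$ and $1$. ∎

### A.5 Proof of Proposition 5

*Step 1: for some $N\ge0$, the density $m\propto p\,e^{-N\theta}$ has a hazard rate that is not decreasing.*

If $N=0$ does not work, then $p$ has a positive decreasing hazard rate. Its integral over $(\theta_0,\theta)$ is finite, so $\theta_0$ is finite and $m$ is well defined for all $N\ge0$. Suppose that all these densities had decreasing hazard rates. Their survival functions would be log-convex, and so would
$$\theta\mapsto Ne^{N\theta}\int_\theta^\infty p(y)e^{-Ny}dy .$$
These functions converge pointwise to $p$ as $N\to\infty$. Then $p$ would be log-convex, a contradiction.

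*Step 2: an upward tilt of $m$ raises the density at some rank.*

Let $\eta$ be the hazard rate of $m$. Choose $\theta_1<\theta_2$ with $\eta(\theta_1)<\eta(\theta_2)$, and put $u=M(\theta_1)$. For $A\ge0$, define
$$\tau(y)=A\big(e^{-((\theta_2-y)^+)^2}-1\big),\qquad\hat m\propto m\,e^{\tau}.$$
The function $\tau$ is bounded and increasing, with a bounded continuous derivative. It is zero on $[\theta_2,\infty)$, so $\hat m$ has hazard rate $\eta(\theta_2)$ at $\theta_2$. As $A$ grows from $0$ to $\infty$, $\hat M(\theta_2)$ falls continuously from $M(\theta_2)>u$ to $0$. Choose $A$ such that $\hat M(\theta_2)=u$. Then
$$\hat m(\theta_2)=(1-u)\eta(\theta_2)>(1-u)\eta(\theta_1)=m(\theta_1).\tag{9}$$

*Step 3: the economy.*

Let $\mathcal X=[0,1]$, with mass $u$ at skill $0$ and mass $1-u$ at skill $1$. Let $c=1$, let tasks be uniform on $[0,\varepsilon]$ with $0<\varepsilon<\delta$, and let
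$$s(x,h)=x\big(1+\varepsilon\ln(1+e^h)\big)-Nh,\qquad\hat s(x,h)=s(x,h)+\tau(h).$$
Both economies satisfy Assumptions 1 and 2, and the change is top-biased. The technology $s$ is convex in $h$, and it is increasing in $h$ if $N=0$.

The functions $\pi(h)+Nh$ and $\hat\pi(h)+Nh-\tau(h)$ have slopes in $[0,\varepsilon]$. By (1) and dominated convergence, the equilibrium densities $m_\varepsilon$ and $\hat m_\varepsilon$ tend to $m$ and $\hat m$ as $\varepsilon\to0$, both locally uniformly and in $L^1$. So the jobs that separate the two skills satisfy $h_\varepsilon(u)\to\theta_1$ and $\hat h_\varepsilon(u)\to\theta_2$.

By (2), the wage gap is $1+\varepsilon\ln(1+e^{h_\varepsilon(u)})$ before the change, and the same expression with $\hat h_\varepsilon(u)$ after it. For small $\varepsilon$ the gap strictly rises, and so does the variance of wages.

The within-firm share of that variance is $E[k_u(1-k_u)]/(u(1-u))$. Before the change,
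$$E[k_u(1-k_u)]=\varepsilon\int_0^1y(1-y)\,m_\varepsilon\big(h_\varepsilon(u)-\varepsilon y\big)\,dy=\frac\varepsilon6\big(m(\theta_1)+o(1)\big).$$
After the change, $\hat m(\theta_2)$ replaces $m(\theta_1)$. By (9), the within-firm share strictly rises for small $\varepsilon$. ∎

### A.6 Proof of Proposition 6

In Gola and Zhao's economy, effort $e$ produces $A\sqrt{\exp(xh)\,e}$. It requires the wage $w=u(x)e/a$, where $u(x)$ is market utility and $a$ is the firm's amenity. At the optimal effort, both the wage and output net of the wage equal $A^2a\exp(xh)/(4u(x))$. The firm therefore hires a maximiser of $xh-\ln u(x)$. Writing $\pi(h)$ for the maximum,
$$\ln w=\pi(\theta+t)+\ln a+\ln(A^2/4).$$

The function $\pi$ is Lipschitz, and $\pi'(h)$ is almost everywhere the skill hired for job $h$. Skills are nonnegative, so wages increase with the task within each firm. Gaussian integration by parts shows that the index of inequality within firm $\theta$ is
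$$E[T\,\pi(\theta+T)]=E[\pi'(\theta+T)],$$
which is the firm's mean skill. By market clearing, its employment-weighted average is $EX$. ∎
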